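\documentclass[reprint,aps]{revtex4-1}
\usepackage{amsmath}
\usepackage{amsfonts}

\begin{document}

\title{Exact quasi-energy ladders and perfect revivals in a lattice with a
driven quadratic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a uniform open chain of $N=2L+1$ sites with hopping $J$ in a
time-periodic quadratic potential. Harmonic modulation of the curvature is
known to give a nearly equidistant quasi-energy spectrum. We prove that a
different waveform makes the whole spectrum exactly equidistant at finite
frequency. For every $L$, every frequency $\omega\geq 200J$ and every spacing
$\Delta E\leq 8J/(\pi N+\sqrt N)$, at most $2N$ kicks of the potential per
period suffice. The frequency threshold does not depend on the chain length,
and the largest spacing is asymptotically within a factor $\pi/2$ of the
bandwidth limit. When $\omega/\Delta E$ is an even integer, every state is
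mirrored and then revives with unit fidelity. The ladder and the revival
remain exact for non-Hermitian hopping. The proof combines an all-order bound
on the Floquet Hamiltonian with a sum rule and a topological argument. We also
show that the waveform has to be changed: at the critical frequency of the
harmonic drive, the normalized variance of the level spacings stays above
$0.009$ in long chains.
\end{abstract}

\maketitle

\section{Introduction}

Periodic driving gives a lattice an effective Hamiltonian that can differ
greatly from the one that was fabricated \cite{Shirley,Dunlap,Eckardt}. An
equidistant spectrum is a particularly useful target, because it makes every
wave packet return to its initial shape. The standard static example is the
Krawtchouk chain, whose hoppings are the matrix elements of a spin operator
$S_x$. It transfers and mirrors arbitrary states perfectly
\cite{Christandl,Albanese}. Exact Floquet ladders are known when such a chain
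is driven by a uniform force \cite{Longhi}, or when alternate bonds are
switched on and off \cite{WuGe}. These schemes need control of the bonds, as
does the modulated spin-profile chain of Ref.~\cite{Cao2}.

A quadratic potential needs only one global control. Static and pulsed
parabolic fields can transport, stop and relaunch wave packets in uniform
chains \cite{Shi,Boness,Gong}. Cao, Shen, Wang and Zhang \cite{Cao} recently
considered the potential $F_0l^2\cos\omega t$ on the sites $|l|\leq L$. They
found numerically that the quasi-energies are nearly equidistant around a
critical frequency, which they estimated as
$\omega_c\approx(2L-1)F_0/1.841$. They observed approximate revivals of states
composed of eleven central levels, for both Hermitian and non-Hermitian
hopping. This raises the question of whether a quadratic potential can produce
an exact ladder of all $N=2L+1$ levels.

The closest earlier construction is that of Ajoy and Cappellaro \cite{Ajoy}.
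Using field gradients and collective pulses in a spin network, they obtained
the Krawtchouk profile as a first-order average Hamiltonian. Their time
intervals are Fourier coefficients of the profile, and their total mixing time
is about $\pi/2$ times the static transfer time. We adopt this first-order
design. In Ref.~\cite{Ajoy} the higher orders remain as an error, which is
reduced by using more and shorter cycles.

One might expect this error to become unmanageable in long chains. Even for a
time-symmetric cycle, the generic correction to the average Hamiltonian has
size $J^3/\omega^2$ and contains long-range hopping. It exceeds the level
spacing, of order $J/N$, unless $\omega$ grows like $\sqrt N$. In static
chains, long-range terms can be compensated by iterative inverse-eigenvalue
algorithms \cite{Kay,Nelmes}. Here we need a guarantee that a compensation
exists for every length, and that the single control can realize it.

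In this work we give that guarantee. Our main result is that for every
$L\geq1$ and every pair $\omega,\Delta E$ with
\begin{equation}
\omega\geq200J,\qquad 0<\Delta E\leq\frac{8J}{\pi N+\sqrt N},
\label{range}
\end{equation}
there is a zero-mean sequence of at most $2N$ quadratic kicks per period whose
quasi-energies are exactly
\begin{equation}
\epsilon_m=m\,\Delta E,\qquad m=-L,\dots,L.
\label{ladder}
\end{equation}
Two estimates make the threshold independent of $L$. First, for suitable kick
strengths the sum of all higher orders is small compared with the weakest bond
of the target chain. Second, a sum rule shows that an exact ladder cannot lie
much farther from the Krawtchouk chain than the size of those corrections. We
also prove that weak drives, including the harmonic drive at $\omega_c$, leave
a nonzero spacing variance as $L\to\infty$. All results are analytical.

Section~\ref{model} defines the model and the two drives. In
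Sec.~\ref{floquet} we bound the Floquet Hamiltonian to all orders, and in
Sec.~\ref{theory} we prove Eq.~(\ref{ladder}). Section~\ref{dynamics} treats
the revivals, the limits on other drives, non-Hermitian hopping and disorder.
Section~\ref{summary} concludes.

\section{Model Hamiltonian}
\label{model}

The Hamiltonian is that of Ref.~\cite{Cao} with a general waveform,
\begin{align}
\mathcal H(t)={}&-\sum_{l=-L}^{L-1}
\left(J_1a_{l+1}^\dagger a_l+J_2a_l^\dagger a_{l+1}\right)\notag\\
&+F(t)\sum_{l=-L}^{L}l^2a_l^\dagger a_l .
\label{H}
\end{align}
Here $a_l$ annihilates a spinless fermion, $J_1,J_2>0$, $\hbar=1$, and the
boundaries are open. The curvature $F(t)$ has period $T=2\pi/\omega$ and zero
mean, so that the phase
\begin{equation}
\phi(t)=\int_0^tF(t')\,dt'
\end{equation}
is periodic. We work in the one-particle basis $|l\rangle$. The position,
reflection and sublattice operators are defined by
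$Z|l\rangle=l|l\rangle$, $P|l\rangle=|{-l}\rangle$ and
$\Gamma|l\rangle=(-1)^l|l\rangle$. Until Sec.~\ref{NH} we take $J_1=J_2=J$.

Let $U(t)$ be the propagator from time $0$. The Floquet Hamiltonian is
$\mathcal H_{\rm F}=(i/T)\ln U(T)$, with the principal branch. If $s_m$ are the
$2L$ spacings of its ordered eigenvalues and $\bar s$ is their mean, the
normalized variance of Ref.~\cite{Cao} is
\begin{equation}
\Delta=\frac1{2L}\sum_m\left(\frac{s_m}{\bar s}-1\right)^2 .
\label{variance}
\end{equation}
Throughout the paper,
\begin{equation}
N=2L+1,\qquad M=2L+2,\qquad y=2JT .
\end{equation}
The condition $\omega\geq200J$ gives $y\leq\pi/50$, hence $y^2<0.004$. The
symbol $\|\cdot\|$ denotes the Euclidean norm of a vector and the
Hilbert--Schmidt norm of a matrix. Angular brackets denote an average over one
period in each time variable.

\subsection*{Harmonic drive}

For $F(t)=F_0\cos\omega t$ the phase is $(F_0/\omega)\sin\omega t$. The
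critical frequency of Ref.~\cite{Cao} corresponds to
\begin{equation}
\frac{(2L-1)F_0}{\omega}=\alpha_c\approx1.841 .
\label{critical}
\end{equation}
The phase then stays within $O(1/N)$ of zero.

\subsection*{Kicked drive}

By a kicked drive we mean the following cycle. During the first half period,
$\phi$ climbs through the values $\pi k/M$, $k=0,1,\dots,2M-1$, and rests at
each for an adjustable dwell time. During the second half it retraces its
steps. Thus
\begin{equation}
\phi(t)\in\frac{\pi}{M}\mathbb Z,\qquad\phi(T-t)=\phi(t).
\label{kicked}
\end{equation}
Each step is a $\delta$ pulse of $F$, which applies the operator
$e^{\mp i\pi Z^2/M}$. Dwell times may vanish, in which case consecutive kicks
merge. The total pulse area $\int_0^T|F|\,dt$ is less than $4\pi$ for every
$L$. Smooth waveforms are treated in Sec.~\ref{NH}.

\section{Gauge Transformation and Floquet Hamiltonian}
\label{floquet}

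As in Ref.~\cite{Cao}, we remove the potential with the transformation
$e^{-i\phi(t)Z^2}$, which leaves $U(T)$ unchanged. The Hamiltonian becomes
$\mathcal H_g(t)=-Jh(\phi(t))$, where
\begin{align}
h(\phi)&=e^{i\phi Z^2}h(0)e^{-i\phi Z^2}\notag\\
&=\sum_{l=-L}^{L-1}e^{i(2l+1)\phi}|l+1\rangle\langle l|+\mathrm{H.c.}
\label{h}
\end{align}
We label the bond $(l,l+1)$ by the odd integer $n=2l+1$. The average
$\bar H=\langle\mathcal H_g\rangle$ is a chain with hoppings
$-J\langle e^{in\phi}\rangle$.

The operator norm of $\mathcal H_g$ is at most $2J$, so the eigenphases of its
propagator move at speed at most $2J$. For $y<\pi$ it follows that
\begin{equation}
|\epsilon_m|\leq2J .
\label{bandwidth}
\end{equation}
Since $h(\phi)$ commutes with $P$, so does $\mathcal H_{\rm F}$. Moreover
$\Gamma h\Gamma=-h$. If $\phi(T-t)=\phi(t)$, this implies
$\Gamma U(T)\Gamma=U(T)^\dagger$, and therefore
\begin{equation}
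\Gamma\mathcal H_{\rm F}\Gamma=-\mathcal H_{\rm F}.
\label{chiral}
\end{equation}

To obtain $\mathcal H_{\rm F}$ to all orders, insert the Dyson series for
$U=U(T)$ into
$\ln U=\int_0^1d\lambda\sum_{k\geq1}(-\lambda)^{k-1}(U-1)^k$. The result
converges absolutely for $y<\ln2$. Two adjacent Hamiltonians either belong to
the same factor $U-1$ and are time ordered, or belong to different factors and
contribute $-\lambda$. This gives the known series \cite{BMP}
\begin{align}
\mathcal H_{\rm F}&=\bar H+R,\qquad R=\sum_{p\geq2}R_p,\notag\\
R_p&=i^{p+1}J^pT^{p-1}
\left\langle c_p\,h(\phi_1)\cdots h(\phi_p)\right\rangle,
\label{series}\\
c_p&=\int_0^1d\lambda\prod_{\mu=1}^{p-1}
\left[\chi(t_\mu-t_{\mu+1})-\lambda\right],\notag
\end{align}
where $\phi_\mu=\phi(t_\mu)$ and $\chi$ is the unit step function. The kernel
has four properties that we use.

(a) Up to a sign it equals $\int_0^1\lambda^k(1-\lambda)^{p-1-k}d\lambda$ for
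some $0\leq k<p$. Hence $|c_p|\leq1/p$.

(b) For $p\geq2$ it is orthogonal to every symmetric function of
$t_1,\dots,t_p$. Indeed, $R_p$ vanishes whenever $h(\phi(t))$ is replaced by a
scalar function of time. By polarization, the symmetrized kernel is zero.

(c) It is invariant under $t_\mu\to T-t_{p+1-\mu}$.

(d) It is multiplied by $(-1)^{p-1}$ under $t_\mu\to T-t_\mu$, as the
substitution $\lambda\to1-\lambda$ shows.

\subsection*{Removal of the boundaries}

For the rest of this section the drive is kicked and $\omega\geq200J$. By (d)
and Eq.~(\ref{kicked}), only odd $p$ contribute to $R$.

The step $\pi/M$ is chosen so that the method of images is exact. Extend a
state to all $l\in\mathbb Z$ by requiring $\psi(\pm M-l)=-\psi(l)$. The
extension vanishes at $l=\pm(L+1)$. Uniform hopping on $\mathbb Z$ preserves
such extensions and acts on them as the open-chain operator $h(0)$. The factor
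$e^{i\phi l^2}$ also preserves them, because
\begin{equation}
(\pm M-l)^2-l^2=M(M\mp2l)\in2M\mathbb Z .
\end{equation}
Any product in Eq.~(\ref{series}) can therefore be evaluated by extending the
state, applying the infinite-chain operators, and restricting to $|l|\leq L$.

On the infinite chain, define
$W(a,\theta)|l\rangle=e^{i(2l+a)\theta}|l+a\rangle$. Then
$h(\phi)=\sum_{\sigma=\pm1}W(\sigma,\sigma\phi)$ and
\begin{equation}
W(a,\theta)W(a',\theta')=e^{i(a'\theta-a\theta')}W(a+a',\theta+\theta').
\end{equation}
Consequently
\begin{equation}
h(\phi_1)\cdots h(\phi_p)=\sum_{\sigma_1,\dots,\sigma_p}e^{i\Theta}W(a,\theta),
\label{word}
\end{equation}
with $a=\sum_\mu\sigma_\mu$, $\theta=\sum_\mu\sigma_\mu\phi_\mu$ and
\begin{equation}
\Theta=\sum_{\mu<\nu}\sigma_\mu\sigma_\nu(\phi_\mu-\phi_\nu).
\end{equation}

\subsection*{Bound on all higher orders}

Apply the substitution (c) and reverse the order of the $\sigma_\mu$. This
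preserves $c_p$, $a$ and $\theta$, and changes the sign of $\Theta$. Inside the
average we may thus replace $e^{i\Theta}$ by $\cos\Theta$. The sum
$\sum_\sigma W(a,\theta)$ is symmetric in the times, so by (b) we may further
replace $\cos\Theta$ by $\cos\Theta-1$.

The coefficient of $\phi_\mu$ in $\Theta$ is a sum of $p-1$ signs. For odd $p$
it is an even integer of modulus at most $p-1$. Subadditivity of $|\sin|$ gives
$|\sin(\Theta/2)|\leq\frac12(p-1)\sum_\mu|\sin\phi_\mu|$, and hence
\begin{equation}
1-\cos\Theta\leq\frac{p(p-1)^2}{2}\sum_{\mu=1}^p\sin^2\phi_\mu .
\label{cosbound}
\end{equation}
Let $\tau_j$, with $j$ taken modulo $M$, be the fraction of the period during
which $\phi\equiv\pi j/M$ modulo $\pi$. We set
\begin{equation}
q^2=M\sum_j\tau_j^2\sin^4\frac{\pi j}{M}.
\label{q}
\end{equation}

Now fix the signs $\sigma_\mu$. After extension and restriction, the operator
$\langle c_p(\cos\Theta-1)W(a,\theta)\rangle$ has at most one nonzero entry in
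each row $l$. It lies in the column onto which the reflections map $l-a$, at
distance at most $p$ from $l$. Up to a sign the entry is
$\sum_jC_je^{2\pi ijl/M}$, where
\begin{equation}
C_j=\left\langle c_p(\cos\Theta-1)e^{-ia\theta}\,\mathbf 1_j\right\rangle
\end{equation}
and $\mathbf 1_j$ is the indicator of $\theta\equiv\pi j/M$ modulo $\pi$. By (a)
and Eq.~(\ref{cosbound}),
\begin{equation}
|C_j|\leq\frac{(p-1)^2}{2}\sum_{\mu=1}^p
\left\langle\mathbf 1_j\sin^2\phi_\mu\right\rangle .
\end{equation}
The times are averaged independently. Each average on the right is therefore a
cyclic convolution of $\tau_{\pm j}\sin^2(\pi j/M)$ with a probability
distribution, and its norm is at most $q/\sqrt M$. By Parseval's identity, the
$N<M$ rows together have norm at most $\sqrt M\|C\|\leq p(p-1)^2q/2$. Summing
over the $2^p$ choices of signs, we obtain
\begin{equation}
\|R_p\|\leq Jq\,p(p-1)^2y^{p-1}.
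\end{equation}
Since $R_p$ has range at most $p$, we also have $\|[Z,R_p]\|\leq p\|R_p\|$.

The series $\sum p^2(p-1)^2y^{p-1}$ over odd $p\geq3$ starts with $36y^2$, and
successive terms have ratio below $0.045$. Its sum is below $38y^2$. We
conclude that
\begin{equation}
\|R\|\leq\frac{38}{3}\,y^2Jq,\qquad\|[Z,R]\|\leq38\,y^2Jq .
\label{Rbound}
\end{equation}
The chain length enters only through $q$. Time spent at $\phi=0$ or $\pi$ does
not contribute to $q$, in agreement with $h(\pi)=-h(0)$.

\section{Analytical Theory of the Exact Ladder}
\label{theory}

We now assume Eq.~(\ref{range}). We first construct an $L$-parameter family of
kicked drives. We then show that no exact ladder lies on the boundary of this
family, and deduce that one lies inside it.

\subsection{Choice of the dwell times}
\label{dwell}

The spin-$L$ matrix $S_x$ has eigenvalues $-L,\dots,L$ and hoppings
\begin{equation}
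g_l^0=\tfrac12\sqrt{L(L+1)-l(l+1)}=\tfrac14\sqrt{N^2-n^2}.
\end{equation}
Thus $\bar H=-\Delta E\,S_x$ when $\langle e^{in\phi}\rangle$ equals
\begin{equation}
x_n^0=\frac{\Delta E}{4J}\sqrt{N^2-n^2},\qquad|n|\leq N-2 .
\end{equation}
The smallest of these numbers is
\begin{equation}
b=x_{N-2}^0=\frac{\Delta E}{2J}\sqrt{N-1}.
\label{b}
\end{equation}
We consider the real profiles $x_n=x_{-n}$ in the $L$-dimensional ball
\begin{equation}
\mathcal B=\{x:\ \|x-x^0\|\leq b/4\},
\end{equation}
where the norm runs over all $2L$ bonds. In $\mathcal B$ every bond satisfies
$x_n\geq3b/4$.

Append to each profile the fixed auxiliary values $x_{\pm N}=b/3$. The
resulting $M$ numbers have the discrete Fourier representation
\begin{equation}
x_n=\sum_{j=-L}^Lw_je^{i\pi jn/M},\quad
w_j=\frac1M\sum_{n}x_n\cos\frac{\pi jn}{M},
\label{w}
\end{equation}
where $n$ runs over the odd integers with $|n|\leq N$. The remaining
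coefficient, $j=L+1$, vanishes because $n$ is odd.

The drive associated with $x$ is defined as follows, in the spirit of
Ref.~\cite{Ajoy}. The phase spends a fraction $|w_j|$ of the period at
$\pi j/M$ if $w_j\geq0$, and at $\pi+\pi j/M$ if $w_j<0$, both modulo $2\pi$.
Any time left over is divided equally between $0$ and $\pi$. Since
$e^{in\pi}=-1$, this gives $\langle e^{in\phi}\rangle=x_n$. The dwell times
depend continuously on $x$. At most $N+1$ values of the phase are used,
including zero, so there are at most $2N$ kicks per period.

We must check that $\sum_j|w_j|\leq1$. Let $f(\xi)$ be the piecewise linear
function on $[-M,M]$ through the points $(n,x_n^0)$, $|n|\leq N-2$, and
$(\pm M,0)$. It satisfies $f(\pm N)=b/3$. It is concave, because the inner
points lie on an ellipse and
$(x^0_{N-4}-b)/2\leq(\sqrt2-1)b/2<b/3$. For $j\neq0$, two integrations by parts
give its Fourier coefficients as
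\begin{equation}
\hat f_j=\frac{M}{2\pi^2j^2}\int_{(-M,M)}
\left[(-1)^j-\cos\frac{\pi j\xi}{M}\right]df'(\xi).
\end{equation}
Concavity implies $(-1)^j\hat f_j\leq0$. Evaluating the Fourier series at
$\xi=M$, where $f=0$, we find
\begin{equation}
\sum_{j\in\mathbb Z}|\hat f_j|=2\hat f_0=\frac1M\int_{-M}^Mf\,d\xi .
\end{equation}
If the end points were $(\pm N,0)$, the graph would be inscribed in a half
ellipse of area $\pi N^2\Delta E/(8J)$. Moving them to $(\pm M,0)$ adds the area
$b\leq\pi N\Delta E/(8J)$. The coefficients (\ref{w}) of $x^0$ are
$w_j^0=\sum_k(-1)^k\hat f_{j+kM}$, so
$\sum_j|w_j^0|\leq\pi N\Delta E/(8J)$. For $x\in\mathcal B$, Parseval's identity
gives
\begin{equation}
\sum_j|w_j-w_j^0|\leq\sqrt M\|w-w^0\|=\|x-x^0\|\leq\frac b4 .
\end{equation}
With Eqs.~(\ref{b}) and (\ref{range}), we obtain the required inequality
\begin{equation}
\sum_j|w_j|\leq\frac{\Delta E}{8J}\left(\pi N+\sqrt N\right)\leq1 .
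\end{equation}

Next we bound $q$. Let $(\delta^2x)_n=x_{n+2}-2x_n+x_{n-2}$, with $n$ taken
modulo $2M$. This operation multiplies $w_j$ by $-4\sin^2(\pi j/M)$. Since
$\tau_j=|w_j|$ for $j\neq0$, Eq.~(\ref{q}) becomes $q=\|\delta^2x\|/4$. The
second difference of $x^0$ equals $2b/3$ at $n=\pm N$. Its other entries are
nonpositive by concavity. All entries sum to zero, so these others sum to
$-2b/3$ on each half of the chain. Hence $\|\delta^2x^0\|\leq4b/3$, and on
$\mathcal B$
\begin{equation}
q\leq\frac b3+\|x-x^0\|\leq\frac{7b}{12}.
\label{qbound}
\end{equation}
By Eq.~(\ref{Rbound}), the entire correction $R$ is thus a small fraction of
the weakest hopping $Jb$, whatever the length of the chain.

\subsection{A sum rule for equidistant spectra}
\label{sumrule}

A reflection-symmetric tridiagonal matrix with positive hoppings is determined
by its spectrum \cite{Hochstadt}. We need a quantitative version for the ladder
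that tolerates long-range terms. We derive it from a commutator sum rule of the
Thomas--Reiche--Kuhn type.

Let $H=K+V$ be a Hermitian matrix that commutes with $P$ and has the eigenvalues
$-L,\dots,L$. Suppose that $K$ is tridiagonal, with zero diagonal and
reflection-symmetric hoppings $g_l\geq g_{\min}>0$. Suppose also that
$\|V\|\leq r$ and $\|[Z,V]\|\leq r$. We shall bound $d=\|K-S_x\|$.

Choose a real diagonal matrix $Y$ with increments
\begin{equation}
Y_{l+1}-Y_l=u_l=\frac{g_l-g_l^0}{g_l},
\end{equation}
and put $u=\max_l|u_l|$. Each difference $g_l-g_l^0$ occurs four times in
$K-S_x$, and $|Y_l-Y_{l'}|\leq u|l-l'|$. Therefore
\begin{equation}
u\leq\frac{d}{2g_{\min}},\quad\|[K,Y]\|=d,\quad\|[V,Y]\|\leq ur .
\label{Y}
\end{equation}
We evaluate the real number
\begin{equation}
Q=\mathrm{Tr}\left([H,Y]^\dagger[H,Z]\right)-\mathrm{Tr}(YZ)
\end{equation}
in two bases.

In the eigenbasis of $H$, every state has definite parity because the spectrum
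is simple. Hence $Z_{mm}=0$, and
\begin{equation}
Q=\sum_{m\neq m'}\left[(m-m')^2-1\right]Y_{mm'}^*Z_{mm'} .
\end{equation}
The weights in this sum are nonnegative. The Cauchy--Schwarz inequality gives
\begin{equation}
Q^2\leq\|[H,Y]\|^2\left(\|[H,Z]\|^2-\|Z\|^2\right).
\end{equation}
Now $\|Z\|=\|H\|$, since the two matrices have the same spectrum. The last
factor is therefore
\begin{equation}
\sum_{l,l'}\left[(l-l')^2-1\right]|H_{ll'}|^2\leq\|[Z,V]\|^2\leq r^2 .
\end{equation}
The nearest-neighbor entries, and with them all of $K$, drop out of this sum.
Using Eq.~(\ref{Y}), we find
\begin{equation}
Q\leq(d+ur)\,r .
\label{Qupper}
\end{equation}

In the site basis,
\begin{equation}
Q=\sum_{l,l'}(Y_l-Y_{l'})(l-l')|H_{ll'}|^2-2\sum_lu_l(g_l^0)^2 .
\end{equation}
Here we have summed $\mathrm{Tr}(YZ)$ by parts, using
$l=2(g_{l-1}^0)^2-2(g_l^0)^2$ and $g^0_{-L-1}=g^0_L=0$. Expand
$|H_{ll'}|^2=|K_{ll'}+V_{ll'}|^2$. The terms without $V$ give
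\begin{equation}
2\sum_l(g_l-g_l^0)^2\,\frac{g_l+g_l^0}{g_l}\geq d^2 .
\end{equation}
The terms linear in $V$ have modulus at most $2\|[K,Y]\|\,\|V\|\leq2dr$. The
quadratic terms have modulus at most $u\|[Z,V]\|^2\leq ur^2$. Thus
$Q\geq d^2-2dr-ur^2$. Comparison with Eq.~(\ref{Qupper}) gives
$d^2\leq3dr+2ur^2$. With the bound on $u$ in Eq.~(\ref{Y}), we arrive at
\begin{equation}
\|K-S_x\|\leq3r+\frac{r^2}{g_{\min}} .
\label{rigidity}
\end{equation}
The constants in this inequality do not depend on $N$.

\subsection{Existence of the ladder}
\label{existence}

For $x\in\mathcal B$ and $0<s\leq1$, let $\mathcal H_{\rm F}(x,s)$ be the Floquet
Hamiltonian of the drive of Sec.~\ref{dwell} with period $sT$. For $s=0$ let it
be $\bar H$. By Eq.~(\ref{Rbound}), it is jointly continuous in $x$ and $s$.

We label the ordered eigenvalues of the even sector as
$\epsilon_{-L},\epsilon_{-L+2},\dots,\epsilon_L$, and those of the odd sector as
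$\epsilon_{-L+1},\dots,\epsilon_{L-1}$. They are continuous functions. Because
$\Gamma$ commutes with $P$, Eq.~(\ref{chiral}) gives
$\epsilon_{-m}=-\epsilon_m$. The ladder (\ref{ladder}) therefore amounts to $L$
equations in $L$ unknowns,
\begin{equation}
\Phi_s(x)\equiv\big(\epsilon_m(x,s)-m\Delta E\big)_{m=1}^L=0 .
\end{equation}

Suppose that $\Phi_s(x)=0$ for some $x\in\mathcal B$ and $s\in[0,1]$. Apply
Eq.~(\ref{rigidity}) to $K=-\bar H/\Delta E$ and $V=-R/\Delta E$. In units of
$J/\Delta E$ we have $\|K-S_x\|=\sqrt2\|x-x^0\|$ and $g_{\min}=3b/4$. By
Eqs.~(\ref{Rbound}) and (\ref{qbound}), we may take $r=22.2\,(sy)^2b$, so that
$r/g_{\min}<0.12$. It follows that
\begin{equation}
\|x-x^0\|\leq\frac{3.12\,r}{\sqrt2}\leq50\,(sy)^2b\leq\frac b5 .
\label{apriori}
\end{equation}
The radius of $\mathcal B$ is $b/4$. Hence $\Phi_s$ has no zero on the boundary
of $\mathcal B$ for any $s$.

At $s=0$ the point $x^0$ is a zero, since the eigenstates of $-S_x$ alternate in
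parity, starting from an even ground state. It is the only zero, by
Eq.~(\ref{apriori}). The map $\Phi_0$ is smooth near $x^0$ because the
eigenvalues are simple, and its Jacobian there is invertible. To see the last
point, let $v$ be a null vector of the Jacobian. At $x^0+\eta v$ the eigenvalues
of $\bar H$ differ from the ladder by $O(\eta^2)$. Resetting them to the ladder
values, with the eigenvectors unchanged, adds a Hermitian matrix of size
$O(\eta^2)$ that commutes with $P$. Equation~(\ref{rigidity}) then gives
$|\eta|\,\|v\|=O(\eta^2)$, so $v=0$.

We now use three standard properties of the Brouwer degree of a continuous map
from a ball in $\mathbb R^L$ to $\mathbb R^L$ \cite{Deimling}. A map whose only
zero is interior and has an invertible Jacobian has degree $\pm1$. The degree
is constant along a continuous deformation with no zeros on the boundary. A map
of nonzero degree has a zero. Thus $\Phi_1$ has degree $\pm1$ and vanishes at
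some $x^*\in\mathcal B$.

This proves the main result. \emph{For every $L\geq1$ and every
$\omega,\Delta E$ satisfying Eq.~(\ref{range}), there is a kicked drive with at
most $2N$ kicks per period whose quasi-energies are exactly $m\Delta E$,
$m=-L,\dots,L$. The $m$th Floquet state has parity $(-1)^{L+m}$.} In particular
$\Delta=0$. The dwell times are given by Eq.~(\ref{w}) for a profile $x^*$ with
$\|x^*-x^0\|\leq50y^2b$.

\section{Dynamics: perfect revivals and limits on the drive}
\label{dynamics}

\subsection{Revival and mirror inversion}

Equation~(\ref{range}) allows us to choose $\omega/\Delta E$ to be an even
integer. Then $t_c=2\pi/\Delta E$ and $t_c/2$ are multiples of $T$. The $m$th
Floquet state acquires the phase $(-1)^m$ after a time $t_c/2$. Since its
parity is $(-1)^{L+m}$,
\begin{equation}
U(t_c/2)=(-1)^LP,\qquad U(t_c)=1 .
\label{revival}
\end{equation}
The fidelity $\mathcal F(t)=|\langle\varphi(0)|\varphi(t)\rangle|$ equals one at
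every multiple of $t_c$, for every initial state. A particle placed at one end
reaches the other with certainty at $t_c/2$. The Hamiltonian is quadratic in the
fermion operators, so the revival also holds for every many-particle state.

The profile $x^*$ is obtained from an existence argument, whereas $x^0$ is known
in closed form. The latter already has an error bound that is uniform in $L$.
For $x=x^0$ we have $\bar H=-\Delta E\,S_x$ and $q\leq b/3$. Duhamel's formula
and Eqs.~(\ref{Rbound}) and (\ref{b}) give
\begin{equation}
\|U(t_c)-1\|\leq t_c\|R\|\leq\frac{38\pi}{9}\,y^2\sqrt N .
\end{equation}
The mean fidelity over any orthonormal one-particle basis is at least
$\mathrm{Re}\,\mathrm{Tr}\,U(t_c)/N$. Hence
\begin{equation}
\overline{\mathcal F(t_c)}\geq1-\frac{\|U(t_c)-1\|^2}{2N}\geq1-88y^4>0.998 .
\end{equation}

\subsection{Dependence of the spectrum on the drive}

By Eq.~(\ref{bandwidth}), any zero-mean drive with $\omega>4J$ has a mean
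spacing of at most $2J/L$. The ratio of this limit to the largest spacing in
Eq.~(\ref{range}) tends to $\pi/2$. Asymptotically, exactness therefore adds
nothing to the time overhead found at first order in Ref.~\cite{Ajoy}.

The pulse area also has the smallest possible order at high frequency. Fix
$L\geq3$ and $\Delta E>0$. Suppose that a sequence of zero-mean drives with
$\omega\to\infty$ realizes Eq.~(\ref{ladder}) with
$\int_0^T|F|\,dt\leq\beta<\pi$. Then $\vartheta=\phi(t)-\phi(t')$ satisfies
$|\vartheta|\leq\beta/2<\pi/2$. Pass to a subsequence along which the
distribution of $\vartheta$ converges. Since $R\to0$, the limiting chain has the
spectrum (\ref{ladder}). After removal of the bond phases, its hoppings are
$Jz_n\geq0$ with $z_n^2=\langle\cos n\vartheta\rangle$. None of them vanishes,
since otherwise two identical end pieces would make the spectrum degenerate.
Equation~(\ref{rigidity}) with $r=0$ gives $z_n^2\propto N^2-n^2$, and so
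\begin{equation}
0=z_5^2-3z_3^2+2z_1^2=16\langle\cos\vartheta\,\sin^4\vartheta\rangle .
\end{equation}
This forces $\vartheta=0$ and a uniform chain, which is a contradiction. An area
of at least $\pi-o(1)$ is thus necessary, and our drive uses less than $4\pi$.

We now show that the weak drives of Ref.~\cite{Cao} do not approach a ladder in
long chains. Fix $A>0$ and consider any zero-mean waveforms with
\begin{equation}
\omega\geq5J,\qquad N\max_t|\phi(t)|\leq A .
\label{weak}
\end{equation}
The commutator $[h(\phi),h(\phi')]$ has three nonzero diagonals. Its entries have
modulus at most $4|\phi-\phi'|$, except for two corner entries of modulus at most
$2$. Under Eq.~(\ref{weak}) its norm is bounded independently of $N$. Put
$\Omega(t)=-i\int_0^t\mathcal H_g\,dt'$. The unitary $e^{\Omega(t)}$ is generated
by $\int_0^1e^{\lambda\Omega}\mathcal H_ge^{-\lambda\Omega}d\lambda$, which
differs from $\mathcal H_g$ by at most $\frac12\|[\Omega,\mathcal H_g]\|$ in
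norm. Hence $\|U(T)-e^{-iT\bar H}\|=O(y^2)$, uniformly in $N$.

Both unitaries have eigenphases in $[-4\pi/5,4\pi/5]$, an arc on which the
logarithm is Lipschitz. Taking matrix elements between their two eigenbases
gives $\|\mathcal H_{\rm F}-\bar H\|=O(J)$. The normalized traces of their powers
therefore agree as $N\to\infty$.

The hoppings of $\bar H$ are $-JG(n/N)$, where
$G(\xi)=\langle e^{iN\xi\phi}\rangle$ satisfies $G(0)=1$,
$G(-\xi)=G(\xi)^*$ and $|G'|\leq A$. Along a subsequence, $G$ converges
uniformly to a function with the same Lipschitz constant, which we also call
$G$. The odd moments of $\bar H$ vanish, and counting closed walks gives
\begin{equation}
\frac1N\sum_m\left(\frac{\epsilon_m}{2J}\right)^{2k}\to
\frac1{4^k}\binom{2k}{k}\int_0^1|G|^{2k}d\xi .
\label{moments}
\end{equation}
These are the moments of $|G(\xi)|\cos\kappa$ with $\xi$ and $\kappa$ uniformly
distributed. This distribution has support $[-1,1]$. Together with
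Eq.~(\ref{bandwidth}), this shows that the extreme quasi-energies tend to
$\pm2J$.

Suppose that $\Delta\to0$. By the Cauchy--Schwarz inequality, each level lies
within $4J\sqrt\Delta$ of an arithmetic progression. The limit in
Eq.~(\ref{moments}) must then be $1/(2k+1)$, which means that
\begin{equation}
\int_0^1|G|^{2k}d\xi=\int_0^1(1-\xi^2)^kd\xi\quad\text{for all }k .
\end{equation}
So $|G|$ has the same distribution of values as $\sqrt{1-\xi^2}$. In particular
$G$ has a zero in $[0,1]$, and the set where $|G|\leq\eta$ has measure at most
$\eta^2$. But the Lipschitz bound makes this measure at least $\eta/A$ for small
$\eta$, which is a contradiction. Hence there is a constant $c(A)>0$ such that
$\Delta\geq c(A)$ for all drives (\ref{weak}) and all sufficiently large $L$. A
weak drive cannot produce the square-root edge of the Krawtchouk profile.

For the harmonic drive (\ref{critical}) with $\omega\geq5J$, the bound can be
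made explicit. Here $G(\xi)=\mathcal J_0(\alpha_c\xi)$, with $\mathcal J_0$ the
Bessel function. The spectrum is symmetric, by Eq.~(\ref{chiral}) with the time
origin shifted by $T/4$. Order the levels increasingly, and let $e(\xi)$
interpolate $\epsilon_m/\epsilon_L$ linearly at $\xi=m/L$. Then $e(0)=0$,
$e(1)=1$ and $\Delta=\int_0^1(e'-1)^2d\xi$. Using
$e^2\geq\xi^2+2\xi(e-\xi)$ and integrating by parts, we find
\begin{align}
\int_0^1e^2d\xi&\geq\frac13-\int_0^1\left(\xi^2-\frac13\right)(e'-1)\,d\xi
\notag\\
&\geq\frac13-\sqrt{\frac{4\Delta}{45}} .
\end{align}
By Eq.~(\ref{moments}), the left side tends to $I/2$ with
$I=\int_0^1\mathcal J_0(\alpha_c\xi)^2d\xi$. The power series of $I$ in
$\zeta=\alpha_c^2/4\approx0.847$ alternates with decreasing terms, so
\begin{equation}
I\leq1-\frac{2\zeta}{3}+\frac{3\zeta^2}{10}-\frac{5\zeta^3}{63}
+\frac{35\zeta^4}{2592}<0.61 .
\end{equation}
We finally obtain
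\begin{equation}
\liminf_{L\to\infty}\Delta\geq\frac{45}{4}\left(\frac13-0.305\right)^2>0.009 .
\end{equation}
In long chains at the critical frequency, the root-mean-square spread of the
spacings thus exceeds $9\%$ of their mean.

\subsection{Non-Hermitian ladders and stability}
\label{NH}

For $J_1\neq J_2$ we use the imaginary gauge transformation of Hatano and Nelson
\cite{Hatano}, $\mathcal S=(J_1/J_2)^{Z/2}$. It is time independent and commutes
with the potential. The operator $\mathcal S^{-1}\mathcal H(t)\mathcal S$ is the
Hermitian model with $J=\sqrt{J_1J_2}$. With open boundaries, the quasi-energies
are therefore real for every waveform, and all the spectral results above hold
with this $J$. Equation~(\ref{revival}) becomes
\begin{equation}
U(t_c/2)|l\rangle=(-1)^L\left(\frac{J_2}{J_1}\right)^{l}|{-l}\rangle,\quad
U(t_c)=1 .
\end{equation}
Every state returns with its original norm in the ordinary inner product.
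Exactness is especially valuable here, because conjugation by $\mathcal S$ can
amplify a residual error by as much as $\max(J_1/J_2,J_2/J_1)^L$.

The exact ladder does not require ideal $\delta$ pulses. Fix $L$, $\omega$ and
$\Delta E$. The map $\Phi_1$ is bounded away from zero on the boundary of
$\mathcal B$, so every continuous map that is uniformly close enough to it also
has a zero. Replace the staircase $\phi(t)$ by its Fej\'er mean of high order.
These means are even in time. They converge to $\phi$ in mean absolute value,
uniformly on $\mathcal B$, because the total variation of $\phi$ is below $4\pi$.
A constant offset of the phase only conjugates $U(T)$ by a unitary that commutes
with $P$. Both symmetries are preserved, and Eqs.~(\ref{ladder}) and
(\ref{revival}) hold exactly for a finite sum of harmonics,
\begin{equation}
F(t)=\sum_{k=1}^{k_{\max}}F_k\sin k\omega t .
\end{equation}

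The same argument applies to weak, known disorder in the hoppings. A diagonal
similarity reduces positive $J_1^{(l)},J_2^{(l)}$ to the Hermitian hoppings
$(J_1^{(l)}J_2^{(l)})^{1/2}$. Reflection symmetry is lost, but
Eq.~(\ref{chiral}) survives. The proof in Sec.~\ref{existence} works equally
well if all levels of the clean chain are labeled in increasing order, and that
version of $\Phi_1$ depends continuously on the disorder. For sufficiently weak
disorder, retiming the kicks therefore restores Eq.~(\ref{ladder}) and
$U(t_c)=1$, although not necessarily the mirror inversion. We do not claim that
$k_{\max}$ or the admissible disorder strength is independent of $L$.

\section{Summary and Outlook}
\label{summary}

We have shown that a single quadratic potential with a time-periodic curvature
can give a uniform open chain an exactly equidistant quasi-energy spectrum. The
required frequency and the pulse area per period are bounded independently of
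the chain length. The revival time is linear in the length, and the spacing is
asymptotically within a factor $\pi/2$ of the bandwidth limit. Every state
revives perfectly, for Hermitian as well as non-Hermitian hopping. In contrast,
the harmonic drive at its critical frequency retains a finite spacing variance
in long chains.

Exactness has a cost. The pulse area is of order $N$ times that of the harmonic
drive, and the number of kicks per period grows linearly with $N$. The exact
dwell times are located within an explicit small ball but are not given in closed
form. The constant $200$ in Eq.~(\ref{range}) has not been optimized, and it lies
well above the ratios $\omega/J$ of order ten used in Ref.~\cite{Cao}. The
smallest admissible frequency and the largest attainable spacing remain to be
determined.

The inequality (\ref{rigidity}) makes no reference to the drive. It may
therefore be useful in other systems where an engineered chain must stay exactly
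periodic in the presence of weak long-range couplings.

\end{document}
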